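\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Circle}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\nf}{\bar{\rho}}
\newcommand{\vmin}{v_{\min}}
\newcommand{\vmax}{v_{\max}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1. #2.}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the central limit theorem for topological signatures of periodic-like signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
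We give a short proof of the theorem of Reise, Michel and Chazal that the topological signature of a reparametrised periodic signal can be estimated from one time series, with a Gaussian limit and a consistent block bootstrap. With positive probability, the velocity of the reparametrisation waits in a short interval, where it behaves like an independent sequence. This observation replaces the geometric construction of the original proof, and one moment inequality replaces the theory of empirical processes. The argument also covers polynomially mixing noise and every diverging block length that is small compared with the sample size.
\end{abstract}

\section{Introduction}
We study the estimation of a descriptor of a continuous, $1$-periodic function $\phi$ from a single record
\begin{equation}\label{eq:model}
S_j=\phi(\gamma_j)+W_j,\qquad j=1,\dots,N,
\end{equation}
where $\gamma$ is a random increasing sequence and $W$ is stationary noise. One slides a window along the record, summarises the persistence diagram of each window by a function, and averages these functions. Our goal is a simple proof that the average is asymptotically Gaussian and that the block bootstrap reproduces its fluctuations.

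Records of this kind are produced, for instance, by a wheel turning at an unknown and varying speed \citep{BCMR}. For independent diagrams, Gaussian and bootstrap limits of functional summaries were obtained by \citet{CFLRW}. The windows of one record are dependent, and this case is the subject of Theorem 3.2 of \citet{RMC}. It covers two models, in which the velocities of $\gamma$ are either independent or Markovian.

Most of the work in that proof lies in its Appendix E, which establishes a Doeblin condition for the pair formed by the phase $\gamma_j \bmod 1$ and the velocity. In the Markovian model, the authors track a planar region on which the iterated transition density is bounded below. The region starts as a parallelogram, is reshaped when it meets either end of the velocity range, and grows until it covers all phases and all velocities. A compactness argument then makes the number of iterations uniform. The conclusion comes from a bracketing entropy bound and two theorems on empirical processes of dependent data \citep{Kosorok,Buhlmann}. We know of no other proof.

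We keep from \citet{RMC} the idea of proving a Doeblin condition for this pair. However, the minorising measure need not charge all velocities. It is enough to drive the velocity into one fixed interval and to keep it there. What remains is the familiar fact that a random walk with a density spreads over the circle, which \citet{RMC} use for independent velocities; see \citet{Prohaska} for a general setting.

For the limit theorems, we use that the summaries are uniformly Lipschitz functions of a finite-dimensional parameter, so that everything reduces to real-valued sums. The techniques in this part are classical, and we credit them where they appear. The block bootstrap of a real mean goes back to \citet{Kunsch}, and \citet{Radulovic} proved its consistency under minimal conditions. Results for other block bootstrap schemes in Hilbert and Banach spaces are given by \citet{DSW} and \citet{HR}.

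\subsection*{Contributions and outline}
Section~\ref{sec:setting} describes the model and states the result, Theorem~\ref{thm:main}. The proof has two parts.
\begin{enumerate}
\item We prove the Doeblin condition for both models at once, in two short steps (Proposition~\ref{prop:doeblin}). This is the main simplification.
\item We derive the Gaussian limit and its bootstrap version from a moment bound for bounded real variables (Section~\ref{sec:gaussian}). No entropy bound, empirical process theorem or bootstrap theorem is needed.
\end{enumerate}
We use no result of \citet{RMC}. The four textbook results on which we rely are stated in Appendix~\ref{app:classical}.

\section{Inference of signatures from one time series}\label{sec:setting}

\subsection{Normalized functionals of a window}
Fix a compact set $K\subset\R^d$, with $d\geq1$. Let $\C$ be the separable Banach space of continuous functions on $\R^d$ that vanish outside $K$, with the supremum norm. To each $y\in\R^2$ is attached a $\Lambda$-Lipschitz function $\kappa_y\in\C$, which depends continuously on $y$. These requirements are among those of \citet[Section 4.3]{RMC}, whose examples are a silhouette ($d=1$) and a persistence image ($d=2$).

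Fix a window length $M$. For $x\in\R^M$, let $D(x)$ be the persistence diagram of the sublevel sets of the piecewise linear interpolation of $x$, the oldest component dying at $\max x$. Given $\epsilon,p>0$, put $w(y)=\max(y_2-y_1-\epsilon,0)^p$ and
\[
\nf(x)=\frac{\sum_{y\in D(x)}w(y)\,\kappa_y}{\sum_{y\in D(x)}w(y)},
\]
with $\nf(x)=0$ if the denominator vanishes. The diagram is a finite list of points $(x_i,x_j)$, whose index pairs depend only on how the coordinates of $x$ are ordered, ties included. Hence $\nf:\R^M\to\C$ is Borel. Since $\nf(x)$ is zero or a convex combination of the $\kappa_y$,
\begin{equation}\label{eq:lip}
|\nf(x)(s)-\nf(x)(t)|\leq\Lambda|s-t|,\qquad \|\nf(x)\|_\infty\leq H:=\Lambda\,\mathrm{diam}(K).
\end{equation}
Nothing else about persistence will be used.

\subsection{Model for the reparametrisation and the noise}
Let $h>0$ and $\gamma_{j+1}=\gamma_j+hV_j$, where $(V_j)_{j\geq0}$ is a Markov chain on an interval $I$, with kernel $P$, independent of $\gamma_0$. We write $\lambda$ for Lebesgue measure. The two models are the following.

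\paragraph{Model 1.} The $V_j$ are independent and identically distributed in $I=(0,\infty)$, and their law dominates $c\lambda$ on an interval $(a,b)$, for some $c>0$ and $0<a<b$. Here $P(v,\cdot)$ is this law, for every $v$.

\paragraph{Model 2.} We have $I=[\vmin,\vmax]$, and there are $\eta,\mu_0>0$ such that each $P(v,\cdot)$ has a density which is at least $\mu_0$ on $[v-\eta,v+\eta]\cap I$.

\medskip
The noise $W$ is strictly stationary and independent of $\gamma$. We measure the dependence within a sequence $U$ by
\[
\alpha_U(k)=\sup|\cov(f,g)|,\qquad k\geq0,
\]
where the supremum runs over all $j$, all measurable functions $f$ of $(U_i)_{i\leq j}$ and all measurable functions $g$ of $(U_i)_{i\geq j+k}$, both with values in $[-1,1]$. This is the strong mixing coefficient, up to a factor of at most $4$. It is non-increasing in $k$, and it is at most twice the $\beta$-mixing coefficient.

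\subsection{The estimator and its limit}
Let $n=N-M+1$ and $X_j=(S_j,\dots,S_{j+M-1})$. For a block length $L=L(n)\leq n$, draw $B=\lceil n/L\rceil$ starting points, uniformly in $\{1,\dots,n\}$, independently of each other and of the data. A starting point $j$ gives the block $(X_j,\dots,X_{j+L-1})$, with indices read modulo $n$ as in \citet{PR}. The bootstrap sample $X_1^*,\dots,X_n^*$ consists of the first $n$ terms of the concatenated blocks. Set
\[
\hat F_M=\frac1n\sum_{j=1}^n\nf(X_j),\qquad \hat F_M^*=\frac1n\sum_{j=1}^n\nf(X_j^*).
\]
We write $\E^*$ for the average over the starting points only. The expectation $\E$ and the norms $\|\cdot\|_q$ refer to all the randomness.

\begin{theorem}\label{thm:main}
Let $V$ follow Model 1 or Model 2, with arbitrary laws for $\gamma_0$ and, in Model 2, for $V_0$. Suppose that
\begin{equation}\label{eq:noise}
\sum_k\alpha_W(k)^{1/q}<\infty\qquad\text{for some } q\geq4 \text{ with } q>d.
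\end{equation}
Then the limits
\begin{equation}\label{eq:limits}
F_M=\lim_{k\to\infty}\E\,\nf(X_k),\qquad
\Gamma(s,t)=\lim_{k\to\infty}\sum_{j=1}^\infty\cov\big(\nf(X_k)(s),\nf(X_j)(t)\big)
\end{equation}
exist, and there is a centred Gaussian element $G$ of $\C$, with covariance $\Gamma$, such that
\begin{equation}\label{eq:clt}
G_n:=\sqrt n\,(\hat F_M-F_M)\longrightarrow G\qquad\text{in distribution in }\C.
\end{equation}
If moreover $L\to\infty$ and $L/n\to0$, then $G_n^*:=\sqrt n\,(\hat F_M^*-\hat F_M)$ satisfies
\begin{equation}\label{eq:boot}
\sup_f\big|\E^*f(G_n^*)-\E f(G)\big|\longrightarrow0\qquad\text{in probability},
\end{equation}
where $f$ ranges over the $1$-Lipschitz maps from $\C$ to $[-1,1]$.
\end{theorem}

This contains Theorem 3.2 of \citet{RMC}. There, $W$ is exponentially $\beta$-mixing, so that \eqref{eq:noise} holds for every $q$, and $L=O(N^{1/2-\varepsilon})$ for some $\varepsilon>0$. The windows are treated there as a stationary sequence, in which case $F_M$ is the signature $\E\,\nf(X_1)$.

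\begin{remark}
\citet{RMC} do not specify how to treat a block that runs past $X_n$. In their range of $L$, the choice does not matter. The $\E^*$-mean of the number of such blocks is at most $BL/n\leq2$, and replacing one block by any other changes $G_n^*$ by at most $2HL/\sqrt n$. So when $L=o(\sqrt n)$, \eqref{eq:boot} holds however these blocks are replaced. Redrawing their starting points in $\{1,\dots,n-L+1\}$ gives the scheme of \citet{Kunsch}.
\end{remark}

\section{Mixing of the phase and of the windows}\label{sec:mixing}
Let $\Circle=\R/\Z$. The sequence $Z_j=(\gamma_j\bmod1,\,V_j)$ is a Markov chain on $\Circle\times I$. We denote its kernel by $Q$.

\begin{proposition}[Doeblin condition]\label{prop:doeblin}
In both models, there are an integer $m$, a number $\delta>0$ and a probability measure $\nu$ such that $Q^m(z,\cdot)\geq\delta\nu$ for every $z\in\Circle\times I$.
\end{proposition}

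\begin{proof}
\step{1}{An interval in which the velocity can wait}
We find a bounded interval $J\subset I$ of positive length, a number $c>0$ and an integer $r$ such that
\begin{equation}\label{eq:wait}
P(v,\cdot)\geq c\lambda\ \text{ on } J\ \text{ for all }v\in J,\qquad\text{and}\qquad\inf_{v\in I}P^r(v,J)>0.
\end{equation}
In Model 1, take $J=(a,b)$ and $r=1$. In Model 2, decrease $\eta$ so that $J=[\vmin,\vmin+\eta]$ lies in $I$. The first property then holds with $c=\mu_0$. Call a transition from $v$ to $v'$ \emph{good} if $v,v'\in J$, or if $v\notin J$ and $v'\in[v-\eta,v-\eta/2]$, an interval contained in $I$. From any $v$, the next transition is good with probability at least $\mu_0\eta/2$. Good transitions lower the velocity by at least $\eta/2$ until it is in $J$, and then keep it there. So $P^r(v,J)\geq(\mu_0\eta/2)^r$ for any integer $r\geq2(\vmax-\vmin)/\eta$.

\step{2}{Once around the circle}
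Choose an integer $l\geq2$ with $lh\lambda(J)>1$. The image of Lebesgue measure on $J^l$ under $u\mapsto h(u_1+\dots+u_l)$ has a density, which is a rescaled $l$-fold convolution of $1_J$. This density is continuous and positive in the interior of an interval of length $lh\lambda(J)$. Hence it is at least some $c'>0$ on a closed interval of length $1$, and every translate of that interval covers $\Circle$.

Start the chain at $z=(\theta,v)$ with $v\in J$. By \eqref{eq:wait}, the law of $(V_1,\dots,V_{l+1})$ dominates $c^{l+1}$ times Lebesgue measure on $J^{l+1}$. Therefore, for every Borel set $A\subset\Circle\times J$,
\[
Q^{l+1}(z,A)\geq c^{l+1}\int_J\int_{J^l}1_A\big(\theta+hv+h(u_1+\dots+u_l),\,v'\big)\,du\,dv'\geq c^{l+1}c'\lambda(A).
\]
By \eqref{eq:wait} again, the chain is in $\Circle\times J$ at time $r$ with probability bounded below, wherever it starts. The proposition follows, with $m=r+l+1$ and $\nu$ uniform on $\Circle\times J$.
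\end{proof}

By Doeblin's theorem (Theorem~\ref{thm:doeblin}), $Q$ has a unique invariant law $\pi$. We now pass to the windows, by the usual argument for independent mixing sequences \citep[see][Section 5]{Bradley}.

\begin{lemma}\label{lem:windows}
Whatever the law of $Z_0$, we have $\sum_k\alpha_X(k)^{1/q}<\infty$. In particular, $\alpha_X(k)=O(k^{-4})$.
\end{lemma}

\begin{proof}
Let $f,g$ be as in the definition of $\alpha_Z(k)$. By the Markov property, $\E[g\mid Z_0,\dots,Z_j]=Q^ku(Z_j)$ for some function $u$ with $|u|\leq1$. So $\cov(f,g)=\cov(f,Q^ku(Z_j)-\pi(u))$, and Theorem~\ref{thm:doeblin} gives $\alpha_Z(k)\leq2(1-\delta)^{\lfloor k/m\rfloor}$.

Next let $f,g$ be as in the definition of $\alpha_{(Z,W)}(k)$, and write
\[
\cov(f,g)=\E\,\cov(f,g\mid W)+\cov\big(\E[f\mid W],\E[g\mid W]\big).
\]
As $Z$ and $W$ are independent, the two terms are bounded in absolute value by $\alpha_Z(k)$ and $\alpha_W(k)$. By periodicity of $\phi$, each $S_j$ is a function of $(Z_j,W_j)$. Hence $\alpha_X(k+M-1)\leq\alpha_Z(k)+\alpha_W(k)$, and the first claim follows from \eqref{eq:noise}. The second holds because $\alpha_X$ is non-increasing and $q\geq4$.
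\end{proof}

\section{Gaussian approximation and bootstrap}\label{sec:gaussian}

\subsection{Real-valued functions of the windows}\label{sec:scalar}
In this subsection $Z_0\sim\pi$, so that $X$ is stationary. Let $g:\R^M\to\R$ be a bounded Borel function such that $\xi_j=g(X_j)$ is centred, and put
\[
T_n=\frac1{\sqrt n}\sum_{j=1}^n\xi_j,\qquad
T_n^*=\frac1{\sqrt n}\sum_{j=1}^n\big(g(X_j^*)-\xi_j\big),\qquad
\sigma^2=\E\xi_1^2+2\sum_{k\geq1}\E\xi_1\xi_{1+k}.
\]
The series converges absolutely by Lemma~\ref{lem:windows}, and consequently $\E T_n^2\to\sigma^2$. The letter $C$ denotes constants that do not depend on $g$, $n$ or $L$. The following bound is of the type proved by \citet{Yokoyama}. We obtain it from the martingale decomposition of \citet{Gordin} and \citet{McLeish}.

\begin{lemma}[Moment bound]\label{lem:moment}
For every finite set $A$ of indices, $\big\|\sum_{j\in A}\xi_j\big\|_q\leq C\|g\|_\infty\sqrt{|A|}$.
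\end{lemma}

\begin{proof}
Assume that $\|g\|_\infty=1$. Let $\E_j$ be the conditional expectation given $X_1,\dots,X_j$, with $\E_j=\E$ for $j\leq0$. Then $\xi_j$ is the finite sum over $k\geq0$ of $\Delta_{j,k}=\E_{j-k}\xi_j-\E_{j-k-1}\xi_j$. The variable $u=\E_{j-k}\xi_j$ satisfies $\E|u|^q\leq\E u^2=\cov(u,\xi_j)\leq\alpha_X(k)$, so $\|\Delta_{j,k}\|_q\leq2\alpha_X(k)^{1/q}$. For fixed $k$, the $\Delta_{j,k}$ are martingale differences in $j$. Burkholder's inequality (Theorem~\ref{thm:burkholder}) bounds $\|\sum_{j\in A}\Delta_{j,k}\|_q$ by $C\sqrt{|A|}\,\alpha_X(k)^{1/q}$. Sum over $k$, using Lemma~\ref{lem:windows}.
\end{proof}

\begin{proposition}\label{prop:scalar}
We have $\|T_n\|_q+\|T_n^*\|_q\leq C\|g\|_\infty$ and $\E e^{\ii T_n}\to e^{-\sigma^2/2}$. If $L\to\infty$ and $L/n\to0$, then also $\E^*e^{\ii T_n^*}\to e^{-\sigma^2/2}$ in probability.
\end{proposition}

\begin{proof}
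The claims on $T_n$ follow from Lemma~\ref{lem:moment} and the scalar central limit theorem (Theorem~\ref{thm:ibragimov}).

Let $R_b$ be the sum of $g$ over the $b$-th block of the bootstrap sample, the last block being possibly shorter, and let $\zeta_b=(R_b-\E^*R_b)/\sqrt n$. Each $X_j^*$ is drawn uniformly from $X_1,\dots,X_n$, so $T_n^*=\sum_{b=1}^B\zeta_b$. Applying Lemma~\ref{lem:moment} with the starting points fixed gives
\begin{equation}\label{eq:block}
\|\zeta_b\|_q\leq C\|g\|_\infty\sqrt{L/n}.
\end{equation}
Given the data, the $\zeta_b$ are independent and centred. They are therefore martingale differences, and since $BL\leq2n$, Burkholder's inequality gives $\|T_n^*\|_q\leq C\|g\|_\infty$.

From now on, implied constants may depend on $g$. Let $v_n=\sum_b\E^*\zeta_b^2$. Comparing the characteristic function of each $\zeta_b$ with that of a centred Gaussian of the same variance, by Taylor's formula, we get Lyapunov's bound
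\[
\big|\E^*e^{\ii T_n^*}-e^{-v_n/2}\big|\leq\sum_{b=1}^B\E^*|\zeta_b|^3.
\]
By \eqref{eq:block}, the right-hand side has mean $O(\sqrt{L/n})$. It remains to show that $v_n\to\sigma^2$ in probability.

Let $U_j=(\xi_j+\dots+\xi_{j+L-1})/\sqrt L$, and let $\tilde U_j$ be the same expression with indices read modulo $n$. Then
\[
v_n=\frac{(B-1)L}{n}\Big(\frac1n\sum_{j=1}^n\tilde U_j^2-\frac Ln\,T_n^2\Big)+\E^*\zeta_B^2.
\]
The variables $U_j$, $\tilde U_j$ and $T_n$ are bounded in $L^4$ by Lemma~\ref{lem:moment}, and $\tilde U_j=U_j$ for $j\leq n-L+1$. With \eqref{eq:block}, this shows that $v_n$ differs from $\frac1n\sum_{j=1}^nU_j^2$ by $O(L/n)$ in $L^1$. That average has mean $\E T_L^2$, which tends to $\sigma^2$. To bound its variance, use the Cauchy--Schwarz inequality for lags below $2L$, and the bound $U_j^2\leq L\|g\|_\infty^2$ with the definition of $\alpha_X$ for the others:
\[
\var\Big(\frac1n\sum_{j=1}^nU_j^2\Big)\leq\frac2n\Big(2L\,\E U_1^4+L^2\|g\|_\infty^4\sum_{k>L}\alpha_X(k)\Big)=O(L/n).\qedhere
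\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\step{1}{Reduction to the stationary case}
By Proposition~\ref{prop:doeblin} and Theorem~\ref{thm:doeblin}, we can couple $Z$ with a stationary chain so that the two agree from an almost surely finite time $\tau$ on. Use the same noise and the same starting points for both, independent of the coupling. The two sequences of windows then agree from time $\tau$ on. It follows that the limits \eqref{eq:limits} exist and equal their stationary values. For $\Gamma$, this is by dominated convergence over the lags, since the covariances are at most $H^2\alpha_X(|j-k|)$ in absolute value. The two versions of $G_n$ differ in norm by at most $2H\tau/\sqrt n$. Since each $X_j^*$ has a uniform index, the two versions of $G_n^*$ differ by at most $4H\tau/\sqrt n$ in $\E^*$-mean. So we may assume that $Z_0\sim\pi$.

\step{2}{Tightness and the Gaussian limit}
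Let $\ell$ be a finite linear combination of point evaluations on $\C$, and take $g(x)=\ell(\nf(x)-F_M)$ in Section~\ref{sec:scalar}. Then $T_n=\ell(G_n)$, $T_n^*=\ell(G_n^*)$, and $\sigma^2$ is the value at $\ell$ of the quadratic form defined by $\Gamma$. When $\ell$ is the difference of the evaluations at $s$ and $t$, \eqref{eq:lip} gives $\|g\|_\infty\leq2\Lambda|s-t|$. By Proposition~\ref{prop:scalar},
\[
\|G_n(s)-G_n(t)\|_q+\|G_n^*(s)-G_n^*(t)\|_q\leq C|s-t|.
\]
Since $q>d$, Kolmogorov's criterion (Theorem~\ref{thm:kolmogorov}) shows that $(G_n)$ and $(G_n^*)$ are tight in $\C$. By Proposition~\ref{prop:scalar} for general $\ell$, every limit point of $(G_n)$ is centred Gaussian with covariance $\Gamma$. This proves the existence of $G$ and \eqref{eq:clt}.

\step{3}{The bootstrap}
We use two replicates, a device of \citet{Hoeffding}; see also \citet{BK}. Let $G_n'$ and $G_n''$ be versions of $G_n^*$ computed from the same data with independent starting points. The pairs $(G_n',G_n'')$ are tight by Step 2. For $\ell_1,\ell_2$ as above, Proposition~\ref{prop:scalar} and bounded convergence give
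\[
\E\,e^{\ii\ell_1(G_n')+\ii\ell_2(G_n'')}=\E\big[\E^*e^{\ii\ell_1(G_n^*)}\;\E^*e^{\ii\ell_2(G_n^*)}\big]\longrightarrow\E e^{\ii\ell_1(G)}\;\E e^{\ii\ell_2(G)}.
\]
So the pair converges in distribution to two independent copies of $G$. If $f$ is bounded and continuous on $\C$ and $\E f(G)=0$, then
\[
\E\big[(\E^*f(G_n^*))^2\big]=\E\big[f(G_n')f(G_n'')\big]\longrightarrow0.
\]
Hence $\E^*f(G_n^*)\to\E f(G)$ in probability for every bounded continuous $f$. On a separable metric space, weak convergence is determined by countably many such $f$, and it is metrised by the supremum in \eqref{eq:boot} \citep[Chapter 11]{Dudley}. Passing to almost surely convergent subsequences gives \eqref{eq:boot}.\qed

\subsection{Discussion}
For a stationary chain, the total variation bound of Theorem~\ref{thm:doeblin} implies exponential $\beta$-mixing. Proposition~\ref{prop:doeblin} thus recovers Proposition E.1 of \citet{RMC} and can stand in for the whole of their Appendix E. It applies to any velocity chain satisfying \eqref{eq:wait}, and it does not need their assumption that the transition density is continuous in $v$.

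Remark 3.3 of the same paper suggests that a polynomial mixing rate for the noise should suffice. Condition \eqref{eq:noise} confirms this for every exponent larger than $\max(4,d)$. We have not tried to optimise the exponent. As in the original theorem, the window length $M$ is fixed.

\appendix
\section{Classical results used in the proof}\label{app:classical}

\begin{theorem}[{Doeblin; \citealp[Section 16.2]{MT}; \citealp[Chapter III]{Lindvall}}]\label{thm:doeblin}
Let $Q$ be a Markov kernel on a Polish space. Suppose that $Q^m(z,\cdot)\geq\delta\nu$ for all $z$, where $\delta>0$ and $\nu$ is a probability measure. Then $Q$ has a unique invariant law $\pi$, and
\[
|Q^ku(z)-\pi(u)|\leq2(1-\delta)^{\lfloor k/m\rfloor}
\]
for all $z$, all $k$ and all Borel functions $u$ with $|u|\leq1$. Any chain with kernel $Q$ can be coupled with a stationary one so that they agree from an almost surely finite time on.
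\end{theorem}

\begin{theorem}[{Burkholder; \citealp[Theorem 2.10]{HH}, with Minkowski's inequality}]\label{thm:burkholder}
For each $q\geq2$, there is a constant $C_q$ such that every finite sequence of real martingale differences satisfies $\|\sum_j\Delta_j\|_q\leq C_q\big(\sum_j\|\Delta_j\|_q^2\big)^{1/2}$.
\end{theorem}

\begin{theorem}[{Ibragimov; \citealp[Theorem 18.5.4]{IL}}]\label{thm:ibragimov}
Let $(\xi_j)$ be a bounded, centred, strictly stationary real sequence with $\sum_k\alpha_\xi(k)<\infty$. Then $n^{-1/2}\sum_{j=1}^n\xi_j$ converges in distribution to a centred Gaussian variable of variance $\sigma^2=\E\xi_1^2+2\sum_{k\geq1}\E\xi_1\xi_{1+k}$. (When $\sigma^2=0$, it tends to $0$ in $L^2$.)
\end{theorem}

\begin{theorem}[{Kolmogorov; \citealp[Corollary 16.9]{Kallenberg}}]\label{thm:kolmogorov}
Let $(Y_n)$ be continuous real processes on $\R^d$ that vanish outside a fixed compact set. Suppose that, for some $q>d$ and $C<\infty$, we have $\|Y_n(s)-Y_n(t)\|_q\leq C|s-t|$ for all $n,s,t$. Then $(Y_n)$ is tight for the supremum norm.
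\end{theorem}

\end{document}
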